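\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Example}{Example}

\newcommand{\cH}{\mathcal H}
\newcommand{\hH}{\widehat{\mathcal H}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Bregman and Jensen divergence preservers]{Maps on quantum states preserving Bregman and Jensen divergences: arbitrary generators and arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

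\begin{abstract}
Let $f$ be any continuous strictly convex function on $[0,\infty)$. We show that in finite dimension every map on the state space that preserves the Bregman or the Jensen $f$-divergence is a unitary or antiunitary conjugation. Neither bijectivity nor smoothness is assumed. In infinite dimension we determine all surjective preservers: they are the bijections that act as a conjugation on each class of states linked by chains of finite divergences. We also characterize the functions $f$ for which every such map is a single conjugation. For the Tsallis generator of order $q$ this happens exactly when $q\ge1$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Motivations and overview of the literature}
Bregman and Jensen divergences compare two quantum states by means of a convex generating function. They include the Umegaki relative entropy, the quantum Jensen--Shannon divergence, their Tsallis analogues and the squared Hilbert--Schmidt distance. Wigner's theorem suggests that the only symmetries of such a quantity should be the unitary and antiunitary conjugations.

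For the relative entropy this was proved by Moln\'ar \cite{M08}, and without bijectivity by Moln\'ar and Szokol \cite{MS}. The Jensen--Shannon divergence was treated by Moln\'ar and Timmermann \cite{MT}, and its weighted form, the Holevo bound, by Moln\'ar and Nagy \cite{MN}. See \cite{MNS} for quantum $f$-divergences, and \cite{MPV} for Bregman and Jensen divergences on positive definite matrices.

The work closest to ours is that of Virosztek \cite{V}. He showed that in finite dimension a \emph{bijection} of the state space is a conjugation if it preserves the Bregman divergence of a differentiable strictly convex function, or the Jensen divergence of a strictly convex member of the \emph{Matrix Entropy Class} of Chen and Tropp \cite{CT}. The latter hypothesis provides joint convexity, which he uses to recognize the pure states. Later, Karder and Petek \cite{KP} and Ga\'al and Nagy \cite{GN} described the maps preserving $\tr f(\lambda A+(1-\lambda)B)$ for all $\lambda$ and for one $\lambda$, respectively. Such maps preserve $\tr f(A)$ itself, which is not known in advance for a preserver of the Jensen divergence.

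\subsection{Goals}
We remove differentiability, the Matrix Entropy Class and bijectivity from the theorems of \cite{V}. We then drop the restriction on the dimension. There the expected statement is false for some generators, so we describe all surjective preservers and decide for which generators it remains true.

As in \cite{V}, the proofs pass through Wigner's theorem, and Lemma \ref{lem:D}(iii)--(v) adapts arguments of that paper. The pure states are found differently: by tangent cones in finite dimension, and by following states that escape to infinity in infinite dimension.

\subsection{Basic notions and notations}
Throughout, $\cH$ is a complex Hilbert space, not necessarily separable, and $\cS(\cH)$ is the set of states, that is, positive operators of trace one. Pure states are rank-one projections, and $xy^*$ is the operator $z\mapsto\ip yz x$. The eigenvalues of a positive trace-class operator are $\lambda_1(X)\ge\lambda_2(X)\ge\cdots$. Convergence and density refer to the operator norm.

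A \emph{conjugation} is a map $A\mapsto UAU^*$ with $U$ unitary or antiunitary. \emph{Wigner's theorem} (see \cite{G}) says that a bijection of the pure states that preserves $\tr PQ$ is the restriction of a conjugation.

We fix a continuous strictly convex function $f:[0,\infty)\to\R$. For $b>0$, $f'(b)$ is its left derivative, and $f'(0)\in[-\infty,\infty)$ is its right derivative at $0$.

\subsection{Bregman divergences}
Let $A=\sum_a aP_a$ and $B=\sum_b bQ_b$ be the spectral decompositions, kernels included, of positive operators of trace at most one. With the convention $0\cdot\infty=0$, put
\[
H_f(A,B)=\sum_{a,b}\big(f(a)-f(b)-f'(b)(a-b)\big)\tr P_aQ_b\in[0,\infty].
\]
All terms are nonnegative, and the sum vanishes only if $A=B$. In finite dimension this is the divergence of \cite{V}. For related quantities in infinite dimension see \cite{LS}.

\subsection{Jensen divergences}
With $M=(A+B)/2$, put
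\begin{equation}\label{defJ}
J_f(A,B)=\tfrac12\big(H_f(A,M)+H_f(B,M)\big)\in[0,\infty].
\end{equation}
This is the sum of the diagonal entries of $\frac12(f(A)+f(B))-f(M)$ in an eigenbasis of $M$. It therefore equals the trace of that operator whenever the operator is trace class, as in the usual definition.

Call two states equivalent if they are the ends of a finite chain of states $A_0,\dots,A_m$ with all $J_f(A_{i-1},A_i)<\infty$. The equivalence classes are the \emph{components} of $\cS(\cH)$. Using $H_f$ gives the same components, by \eqref{defJ} and the inequality $2J_f\le H_f$ proved below. In finite dimension there is only one component.

\begin{Example}
The Tsallis generators are $f_q(x)=(x^q-x)/(q-1)$ for $q>0$, $q\ne1$, and $f_1(x)=x\log x$. The function $f_1$ gives the relative entropy and the Jensen--Shannon divergence. The function $f_q$ belongs to the Matrix Entropy Class only for $1\le q\le2$.
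\end{Example}

\section{The main results}

\begin{theorem}\label{thm:fin}
Let $\dim\cH<\infty$. Every map $\phi:\cS(\cH)\to\cS(\cH)$ that preserves $H_f$, or preserves $J_f$, is a conjugation.
\end{theorem}

\begin{theorem}\label{thm:all}
Let $\cH$ be arbitrary. For a surjective map $\phi:\cS(\cH)\to\cS(\cH)$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\phi$ preserves $H_f$.
\item[(ii)] $\phi$ preserves $J_f$.
\item[(iii)] $\phi$ is injective, and on each component it coincides with a conjugation, which may depend on the component.
\end{enumerate}
\end{theorem}

The number of components is governed by a scalar quantity. Put $j(a,b)=\frac12(f(a)+f(b))-f(\frac{a+b}2)$ and
\[
c_m(x)=\min\Big\{\sum_{i=1}^m j(x_{i-1},x_i):\ x_0=0,\ x_m=x,\ x_i\in[0,x]\Big\}.
\]

\begin{theorem}\label{thm:crit}
Let $\dim\cH=\infty$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every surjective preserver of $H_f$ on $\cS(\cH)$ is a conjugation.
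\item[(ii)] Every surjective preserver of $J_f$ on $\cS(\cH)$ is a conjugation.
\item[(iii)] $\cS(\cH)$ has only one component.
\item[(iv)] $\sup_{0<x\le1}c_m(x)/x<\infty$ for some $m$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Suppose that $f\in C^2((0,\infty))$. The conditions of Theorem \ref{thm:crit} hold if $xf''(x)$ is bounded near $0$, and they fail if $xf''(x)\to\infty$ as $x\to0$. In particular, they hold for every strictly convex member of the Matrix Entropy Class, and they hold for $f_q$ if and only if $q\ge1$.
\end{corollary}

\begin{Remark}
Surjectivity cannot be omitted in infinite dimension. Identifying $\cH$ with $(\cH\otimes\cH)\oplus\mathbb C$, the map $A\mapsto\frac12(A\otimes A)\oplus\frac12$ preserves the relative entropy and is not even affine. We do not classify the non-surjective preservers in infinite dimension.
\end{Remark}

\section{Proofs}

\begin{Remark}
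The divergences do not see the affine part of $f$, so we normalize $f(0)=f'(1)=0$ and write $H,J$ for $H_f,J_f$. Let $\nu$ be the measure $f''$ on $(0,1)$. It charges every open subinterval, and
\[
f(x)=-\int\min(x,t)\,d\nu(t)\quad(0\le x\le1),\qquad\int t\,d\nu(t)<\infty .
\]
\end{Remark}

\subsection{Preliminary lemmas}
For $X\ge0$ with $\tr X\le2$ and $0<t<1$, let
\[
m_t(X)=\tr\min(X/2,t)=\tfrac12\tr X-\tr(X/2-t)_+ .
\]
We use the following standard facts (see \cite[Chapters II--IV]{B}; they pass to trace-class operators by approximation). The function $m_t$ is concave, unitarily invariant and additive on orthogonal sums, and it does not decrease under pinching. It is subadditive, by Rotfel'd's inequality. Finally, $m_t(X)=\int_0^tn_X(u)\,du$, where $n_X(u)$ counts the eigenvalues of $X/2$ above $u$. The min-max principle gives $|n_X-n_Y|\le\rank(X-Y)$, so
\begin{equation}\label{rank}
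|m_t(X)-m_t(Y)|\le t\rank(X-Y).
\end{equation}

\begin{lemma}\label{lem:J}
Let $j_t(A,B)=m_t(A+B)-\frac12m_t(2A)-\frac12m_t(2B)\ge0$. Then $J(A,B)=\int j_t(A,B)\,d\nu(t)$, and for states $A,B$ we have
\begin{equation}\label{minH}
2J(A,B)=\min_{C\in\cS(\cH)}\big(H(A,C)+H(B,C)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $a,b\in[0,1]$,
\[
f(a)-f(b)-f'(b)(a-b)=\int\big((a-t)_+-(a-t)\one(b>t)\big)\,d\nu(t),
\]
with a nonnegative integrand. By Tonelli's theorem,
\[
H(A,C)=\int\Big(\tr(A-t)_+-\tr\big[(A-t)\one(C>t)\big]\Big)\,d\nu(t).
\]
The second trace is affine in $A$. Hence, with $M=(A+B)/2$,
\[
H(A,C)+H(B,C)=2\int j_t(A,B)\,d\nu(t)+2H(M,C).
\]
Both assertions follow by taking $C=M$.
\end{proof}

Formula \eqref{minH} is the operator form of the known fact that the mean minimizes the average Bregman divergence \cite{BM}. The choice $C=B$ gives $2J\le H$.

For $X,Y\ge0$ with $\tr(X+Y)\le2$, define the \emph{overlap}
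\begin{gather*}
d_t(X,Y)=m_t(X)+m_t(Y)-m_t(X+Y)\ge0,\\
D(X,Y)=\int d_t(X,Y)\,d\nu(t).
\end{gather*}
If $X-Y$ has finite rank, then by \eqref{rank} the following numbers are finite:
\begin{gather*}
\Delta(X,Y)=\int\big(m_t(Y)-m_t(X)\big)\,d\nu(t),\\
\Delta_W(X,Y)=\Delta(X+W,Y+W)-\Delta(X,Y)=\int\big(d_t(X,W)-d_t(Y,W)\big)\,d\nu(t).
\end{gather*}
In particular $D(X,W)=\Delta_W(X,0)$ is finite if $X$ has finite rank.

By \eqref{rank} again, a finite-rank change of either argument does not affect the finiteness of $J$. If $A,A',W$ are states, $A-A'$ has finite rank and $J(A,W)<\infty$, then
\begin{equation}\label{diff}
J(A',W)-J(A,W)=\Delta_W(A,A')+(\text{a number independent of }W).
\end{equation}

\begin{lemma}\label{lem:D}
Let $P,Q$ denote pure states, and let $0<s\le1$.
\begin{enumerate}
\item[(i)] $D(X,Y)=0$ if and only if $XY=0$.
\item[(ii)] If $XX'=0$, then $d_t(X+X',Y)=d_t(X,Y)+d_t(X',X+Y)$.
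\item[(iii)] $D(sP,aQ)=\delta(s,a,\tr PQ)$ for a function $\delta$ that is strictly increasing in its last variable when $a>0$. The symmetric function $\theta(s,a)=\delta(s,a,1)$ is strictly increasing in $a\in[0,1]$.
\item[(iv)] Let $X\ge0$, $\tr X\le1$, let $\cK$ reduce $X$, and put $a=\|X|_\cK\|$. For unit vectors $x\in\cK$ we have $D(sxx^*,X)\le\theta(s,a)$, with equality if and only if $Xx=ax$.
\item[(v)] If $A,A'$ are states and $D(P,A)-D(P,A')$ does not depend on $P$, then $A=A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $d_t$ is continuous in $t$ and $\int_0^1d_t(X,Y)\,dt=\frac14\tr XY$. Part (ii) follows from $m_t(X+X')=m_t(X)+m_t(X')$.

For (iii), the two relevant eigenvalues of $sP+aQ$ have sum $s+a$ and product $sa(1-\tr PQ)$. Also $\theta(s,a)=f(\frac{s+a}2)-f(\frac s2)-f(\frac a2)$. Both assertions now follow from strict convexity.

For (iv) we may restrict to $\cK$. By Ky Fan's inequality, the eigenvalues of $X+sxx^*$ are majorized by $(a+s,\lambda_2(X),\dots)$. Thus $d_t(sxx^*,X)$ is at most its value at a top eigenvector of $X$. If $Xx\ne ax$, then $\lambda_1(X+sxx^*)<a+s$, and the inequality is strict when $2t$ lies between these two numbers.

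For (v), call the constant difference $c$. Suppose that common eigenvectors $e_1,\dots,e_{k-1}$ of $A,A'$ have been chosen, and let $\cK$ be their orthogonal complement. The functions $D(xx^*,A)$ and $D(xx^*,A')$ have the same maximizers on the unit sphere of $\cK$. By (iv), any maximizer $e_k$ is a top eigenvector of both restrictions. We obtain common eigenvectors for $\lambda_k(A)$ and $\lambda_k(A')$, with
\[
\theta(1,\lambda_k(A))-\theta(1,\lambda_k(A'))=c\quad\text{for all }k.
\]
All the differences $\lambda_k(A)-\lambda_k(A')$ have the sign of $c$, and their sum is zero. Hence they vanish, and $A=A'$.
\end{proof}

Fix a free ultrafilter $\cU$ on $\mathbb N$, and let $\hH$ be the corresponding ultrapower of $\cH$ (see \cite{H}). The constant sequences form a copy of $\cH$ in $\hH$, and the vector $\hat x$ represented by $(x_n)$ is orthogonal to $\cH$ when $x_n\to0$ weakly. A bounded sequence of operators $X_n$ defines an operator $\widehat X$ on $\hH$, its ultraproduct.

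If $X_n=\sum_k\lambda_k(X_n)v_{n,k}v_{n,k}^*\ge0$ and $\tr X_n\le2$, then $\lambda_k(X_n)\le2/k$. Therefore
\begin{equation}\label{ultra}
\widehat X=\sum_k\big(\lim_\cU\lambda_k(X_n)\big)\hat v_k\hat v_k^* .
\end{equation}
We extend operators on $\cH$ by zero to $\hH$. Then $\widehat X=X$ whenever $X_n\to X$ in norm. The same construction applies to sequences of operators on $\hH$.

\begin{lemma}\label{lem:cont}
Let $X_n,Y_n,W_n$ be positive operators satisfying the trace bounds in the definitions above, and take limits along $\cU$.
\begin{enumerate}
\item[(i)] If $\rank(X_n-Y_n)$ is bounded, then $\Delta(X_n,Y_n)\to\Delta(\widehat X,\widehat Y)$ and $\Delta_{W_n}(X_n,Y_n)\to\Delta_{\widehat W}(\widehat X,\widehat Y)$. If $\rank X_n$ is bounded, then $D(X_n,W_n)\to D(\widehat X,\widehat W)$.
\item[(ii)] $D(\widehat X,\widehat Y)\le\lim D(X_n,Y_n)$ and $J(\widehat X,\widehat Y)\le\lim J(X_n,Y_n)$. In particular, $J(X_n,Y_n)\to0$ implies $\|X_n-Y_n\|\to0$.
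\end{enumerate}
\end{lemma}

\begin{proof}
Pass to a subsequence along which the countably many eigenvalues and values involved converge to their $\cU$-limits. By \eqref{ultra}, the counting functions then converge almost everywhere. We have
\[
\Delta(X,Y)=\int_0^1\big(n_Y(u)-n_X(u)\big)\,\nu((u,1))\,du ,
\]
and the weight is integrable. So (i) follows by dominated convergence. The functions $d_t$ and $j_t$ are linear combinations of expressions $\int_t^1n_X(u)\,du$, and $n_X(u)\le1/u$. Hence they converge for each $t$, and (ii) follows from Fatou's lemma.
\end{proof}

\subsection{The proof of Theorem \ref{thm:fin}}
Let $n=\dim\cH\ge2$ and $\cS=\cS(\cH)$. Interiors are taken in the affine space $\mathcal A$ of self-adjoint operators of trace one. The function $F(X)=\tr f(X)$ is continuous and strictly convex on $\cS$.

\begin{proof}[Case I: $\phi$ preserves $J$]
The function $J$ is continuous on the compact set $\cS\times\cS$ and vanishes exactly on the diagonal. Hence $\phi$ is continuous and injective. We have
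\[
J(A,\phi^{l-k}(A))=J(\phi^k(A),\phi^l(A))\qquad(k<l),
\]
and the orbit of $A$ has a convergent subsequence. So every $A$ lies in the closure of the compact set $\phi(\cS)$. Thus $\phi$ is a homeomorphism of $\cS$.

Fix $A\in\cS$. A continuous convex function is differentiable on a dense $G_\delta$ subset of the interior of its domain \cite[Theorem 1.20]{P}. By Baire's theorem, there is a dense set $\mathcal G$ of states $B$ such that $(A+B)/2$ and $(\phi(A)+\phi(B))/2$ are both interior points at which $F$ is differentiable.

Let $Z\ne0$ be self-adjoint and traceless. The directional derivative $F'((A+B)/2;Z)$ is not constant for $B\in\mathcal G$. Indeed, for interior $B$ and small $\eps>0$, strict convexity gives
\[
F'\big(\tfrac{A+B}2;Z\big)<-F'\big(\tfrac{A+B+\eps Z}2;-Z\big).
\]
Directional derivatives are upper semicontinuous in the base point, so this inequality persists when $B$ and $B+\eps Z$ are replaced by nearby points of $\mathcal G$. The same argument applies to $\phi(A)$ and $\phi(\mathcal G)$.

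Consequently there are $B_0,\dots,B_k\in\mathcal G$ such that the maps
\[
\Psi(X)=\big(J(X,B_i)-J(X,B_0)\big)_{i=1}^k,\quad
\Psi'(Y)=\big(J(Y,\phi(B_i))-J(Y,\phi(B_0))\big)_{i=1}^k
\]
have injective derivatives $L$ at $A$ and $L'$ at $\phi(A)$, respectively. These derivatives exist even at boundary points, because the terms $F(X)$ and $F(Y)$ cancel.

Since $\Psi=\Psi'\circ\phi$, the norms $\|X-A\|$ and $\|\phi(X)-\phi(A)\|$ are comparable near $A$, and
\[
L(X-A)=L'(\phi(X)-\phi(A))+o(\|X-A\|).
\]
Let $\mathcal T(A)$ be the closed cone generated by $\cS-A$. The last formula gives $L\mathcal T(A)\subseteq L'\mathcal T(\phi(A))$, and equality holds by symmetry. So the two cones are linearly isomorphic.

If $E$ is the projection onto $\ker A$, then $\mathcal T(A)=\{Z=Z^*:\tr Z=0,\ EZE\ge0\}$. The largest linear subspace of this cone has dimension $n^2-1-(n-\rank A)^2$. Hence $\phi$ preserves rank, and it permutes the pure states.

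For pure $P$, the sum $J(P,A)+D(P,A)$ depends only on the spectrum of $A$. By Lemma \ref{lem:D}(iii), $\phi$ therefore preserves $\tr PQ$. By Wigner's theorem we may compose $\phi$ with a conjugation and assume that it fixes every pure state. Then $D(P,A)-D(P,\phi(A))$ is independent of $P$, and Lemma \ref{lem:D}(v) gives $\phi(A)=A$.
\end{proof}

\begin{proof}[Case II: $\phi$ preserves $H$]
For each state $Y$ there is an affine function $\ell_Y$ on $\mathcal A$ such that $H(X,Y)=F(X)-\ell_Y(X)$ whenever $H(X,Y)$ is finite. For invertible states $B,B'$ and every state $A$ it follows that
\[
(\ell_B-\ell_{B'})(A)=(\ell_{\phi(B)}-\ell_{\phi(B')})(\phi(A)).
\]
No traceless $Z\ne0$ is annihilated by the linear parts of all the $\ell_B-\ell_{B'}$. Indeed, for $B'=B+\eps Z$ we have
\[
\eps\tr Z(f'(B')-f'(B))=H(B,B')+H(B',B)>0 .
\]
Choosing $n^2-1$ suitable pairs, we get affine maps $\Lambda,\Lambda':\mathcal A\to\R^{n^2-1}$ with $\Lambda$ bijective and $\Lambda=\Lambda'\circ\phi$ on $\cS$. The range of $\Lambda'$ has interior points, so $\Lambda'$ is bijective and $\phi$ is affine. By \eqref{defJ}, $\phi$ preserves $J$, and Case I applies.
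\end{proof}

\subsection{The proof of Theorem \ref{thm:all}}
A conjugation preserves $H$ and maps components onto components, and $H=\infty$ between different components. Thus (iii) implies (i). By \eqref{minH}, (i) implies (ii).

Assume (ii). Then $\phi$ is a bijection, and $\phi^{-1}$ also preserves $J$. By Theorem \ref{thm:fin} we may assume that $\dim\cH=\infty$. Limits of sequences are now taken along $\cU$, and we pass to the limit by Lemma \ref{lem:cont}.

For a state $C$, let $[C]$ be the set of states that differ from $C$ by an operator of finite rank. It is dense in $\cS(\cH)$. Suppose that $A,A',X,X'$ are states, that $A-A'$ and $X-X'$ have finite rank, and that $J(\phi(A),X)<\infty$. Evaluate
\[
J(\phi(A'),X)-J(\phi(A),X)-J(\phi(A'),X')+J(\phi(A),X')
\]
by \eqref{diff}, once before and once after applying $\phi^{-1}$. This gives the basic identity
\begin{equation}\label{cross}
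\Delta_{\phi^{-1}(X)}(A,A')-\Delta_{\phi^{-1}(X')}(A,A')
=\Delta_{\phi(A)}(X,X')-\Delta_{\phi(A')}(X,X').
\end{equation}

Fix a state $C$ and put $C'=\phi(C)$. Every claim below also holds with $(\phi,C)$ and $(\phi^{-1},C')$ interchanged.

\begin{claim}\label{cl:dense}
If $J(A,C)<\infty$, then there are $A_k\in[C]$ with $A_k\to A$ and $\phi(A_k)\to\phi(A)$. In particular, $\phi([C])$ is dense in $\cS(\cH)$.
\end{claim}

\begin{proof}
Let $E=E_k=\one(A+C>1/k)$, a projection of finite rank, and let $E^\perp=I-E$. Put $A^k=EAE+E^\perp AE^\perp$ and define $C^k$ in the same way. Since $A^k+C^k=A+C$,
\begin{multline*}
j_t(A,C)=j_t(EAE,ECE)+j_t(E^\perp AE^\perp,E^\perp CE^\perp)\\
+\tfrac12\big(m_t(2A^k)-m_t(2A)\big)+\tfrac12\big(m_t(2C^k)-m_t(2C)\big).
\end{multline*}
All four terms are nonnegative. As $EAE\to A$ and $ECE\to C$, Lemma \ref{lem:cont}(ii) shows that the integral of the first term tends to $J(A,C)$. So the other three integrals tend to zero.

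Pinching gives $m_t(A+A^k)\le m_t(2A^k)$. Hence $j_t(A,A^k)$ is at most the third term, and $J(A,A^k)\to0$.

For large $k$, let $v_k$ be a top unit eigenvector of $EAE$ and put
\[
A_k=EAE+\eps_kv_kv_k^*+E^\perp CE^\perp\in[C],
\]
where $\eps_k\to0$ is chosen to make the trace one. With $a_k=\lambda_1(EAE)$ we have
\[
J(A_k,A^k)=j(a_k+\eps_k,a_k)+J(E^\perp CE^\perp,E^\perp AE^\perp)\to0 .
\]
Now apply Lemma \ref{lem:cont}(ii) to the pairs $(A,A^k)$ and $(A^k,A_k)$, and to their images under $\phi$. This proves the first assertion. It shows that the closure of $\phi([C])$ contains $[C']$, which is dense.
\end{proof}

Write $C=\sum_k\lambda_k(C)u_ku_k^*$ with an infinite orthonormal sequence $(u_k)$. Let $T_n=\sum_{k>n}\lambda_k(C)u_ku_k^*$ and $\tau_n=1-\tr T_n$. For pure $P$ define the following elements of $[C]$:
\[
N_n=\tau_nu_nu_n^*+T_n,\qquad C_n^P=\tau_nP+T_n .
\]
Then $C_n^P\to P$, $\rank(C_n^P-N_n)\le2$, and $\widehat N=\hat u\hat u^*$ with $\hat u\perp\cH$. Define $N_n'$ and $C_n'^{\,Q}$ from $C'$ in the same way. Denote the ultraproducts of the sequences
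\[
\phi(N_n),\qquad\phi(C_n^P),\qquad\phi^{-1}(N_n'),\qquad\phi^{-1}(C_n'^{\,Q})
\]
by $W_0$, $W_P$, $V_0$, $V_Q$, respectively. They are positive operators on $\hH$ of trace at most one.

For every $A\in[C]$ and every positive $W$ on $\hH$ with $\tr W\le1$, we have
\begin{equation}\label{tail}
\lim_n\Delta_W(A,N_n)=D(A,W)\in[0,\infty].
\end{equation}
It suffices to check this for $A=C$, because $\Delta_W(A,C)$ is finite. By Lemma \ref{lem:D}(ii),
\[
d_t(C,W)-d_t(N_n,W)=\big(d_t(C,W)-d_t(T_n,W)\big)-d_t(\tau_nu_nu_n^*,T_n+W).
\]
By the same lemma the bracket is nonnegative and increasing in $n$. It tends to $d_t(C,W)$, since $d_t(T_n,W)\le\tr T_n$. The integral of the last term tends to zero, since $(T_n+W)u_n\to0$. So \eqref{tail} follows by monotone convergence.

In the next two claims we write $Y_n=\phi(N_n)$ and $B=W_0=\widehat Y$.

\begin{claim}\label{cl:var}
Let $\widetilde Y_n$ be states with $\rank(\widetilde Y_n-Y_n)$ bounded, let $\widetilde B$ be their ultraproduct, and put $\Gamma(X)=\Delta(\widetilde B+X,B+X)$. Then for every unit vector $x\in\cH$ and $0\le s\le1$,
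\begin{equation}\label{var}
\Gamma(sxx^*)\ge\lim_m\Gamma(Y_m).
\end{equation}
\end{claim}

\begin{proof}
Let $W$ be the ultraproduct of $\phi^{-1}(\widetilde Y_n)$. Apply \eqref{cross} with $A\in[C]$, $A'=N_m$, $X=\widetilde Y_n$, $X'=Y_n$, and take the limit in $n$. Since $\hat u\perp\cH$, we get
\[
\Delta_W(A,N_m)=\Gamma(\phi(A))-\Gamma(Y_m).
\]
By \eqref{tail}, $\Gamma(\phi(A))\ge\lim_m\Gamma(Y_m)$. The function $\Gamma$ is norm continuous, so by Claim \ref{cl:dense} we have $\Gamma(X)\ge\lim_m\Gamma(Y_m)$ for all states $X$ on $\cH$.

Take $X=sxx^*+(1-s)u_ku_k^*$ and pass to the limit in $k$. In the ultrapower of $\hH$, the second term becomes an orthogonal summand common to both arguments of $\Delta$, and it cancels.
\end{proof}

\begin{claim}\label{cl:dich}
Either $B\cH=\{0\}$, or $B$ is a pure state on $\cH$.
\end{claim}

\begin{proof}
Let $E_b$ be the eigenprojections of $B$. By \eqref{ultra}, a unit eigenvector $e$ of $B$ with eigenvalue $b>0$ is a finite combination of ultraproducts of eigenvectors of the $Y_n$. Let $e^{(n)}$ be the same combination of those eigenvectors, and let $b^{(n)}$ be the least of their eigenvalues. Then $b^{(n)}\to b$ and $Y_n\ge b^{(n)}e^{(n)}e^{(n)*}$.

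\smallskip\noindent\emph{Step 1. There is no unit vector $x\in\cH$ with $E_{b_1}x\ne0\ne E_{b_2}x$ and $b_1>b_2>0$.}

Suppose there is one. Write $E_{b_i}x=x_ie_i$ with $x_i>0$ and $\|e_i\|=1$, and put $Z=e_1e_2^*+e_2e_1^*$. For $|r|\le b_2/2$, the operators $Y_n+r(e_1^{(n)}e_2^{(n)*}+e_2^{(n)}e_1^{(n)*})$ are states for $\cU$-almost all $n$. So \eqref{var} applies to
\[
\Gamma_r(X)=\Delta(B+rZ+X,B+X).
\]
This expression is bounded, convex in $r$, and zero at $r=0$. Hence the same is true of $\lim_m\Gamma_r(Y_m)$. If $\zeta\in\R$ is a subgradient of the latter function at $0$, then
\begin{equation}\label{sub}
\Gamma_r(sxx^*)\ge\zeta r\qquad(|r|\le b_2/2,\ 0\le s\le1).
\end{equation}
We show that no $\zeta$ independent of $s$ can satisfy this.

Restrict all operators to the closed span of the vectors $E_bx$, $b\ge0$. This space reduces $B$, $Z$ and $xx^*$, and the restriction does not change $\Gamma_r(sxx^*)$. Let $M_s=B+sxx^*$. No eigenvector of $M_s$ in this space is orthogonal to $x$. If $M_sv=bv$ and $M_{s'}v'=bv'$, then $(s-s')\ip{v'}x\ip xv=0$. So a given $b$ is an eigenvalue of $M_s$ for at most one $s$. Consequently the spectrum of $M_s/2$ is $\nu$-null for all but countably many $s$. We consider only such $s>0$.

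Put $\Pi=\Pi_{s,t}=\one(M_s<2t)$. For $\nu$-almost every $t$, the concave function $r\mapsto m_t(M_s+rZ)$ has derivative $\frac12\tr Z\Pi=\operatorname{Re}\ip{e_1}{\Pi e_2}$ at $0$. By concavity and \eqref{rank}, its difference quotients at $0$ are bounded by $4t/b_2$. We may therefore differentiate under the integral, and \eqref{sub} gives
\[
\zeta=-\int\operatorname{Re}\ip{e_1}{\Pi e_2}\,d\nu(t).
\]
Since $\Pi$ commutes with $M_s$, we have $B\Pi-\Pi B=s(\Pi xx^*-xx^*\Pi)$. Taking the matrix element between $e_1$ and $e_2$ yields
\begin{equation}\label{zeta}
\frac{(b_1-b_2)\zeta}{s}=\int\operatorname{Re}\big(x_1\ip x{\Pi e_2}-x_2\ip x{\Pi e_1}\big)\,d\nu(t).
\end{equation}

Let $s\downarrow0$. If $2t$ is an eigenvalue of $B$, it moves strictly upwards, so $\Pi_{s,t}\to\one(B<2t)$ for every $t$. Thus the integrand tends to $x_1x_2\one(b_2<2t\le b_1)$.

To dominate the integrand, note that $(M_s-b_i)e_i=sx_ix$, and that $s\|\Pi x\|^2\le2t$ because $sxx^*\le M_s$. For $t\le b_2/4$ this gives
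\[
\|\Pi e_i\|\le\frac{2s\|\Pi x\|}{b_2},\qquad|\ip x{\Pi e_i}|\le\frac{4t}{b_2}.
\]
The second bound is trivial for larger $t$. Hence the right side of \eqref{zeta} tends to $x_1x_2\,\nu((b_2/2,b_1/2])$, which is finite and positive. The left side cannot have such a limit. This proves Step 1.

\smallskip\noindent\emph{Step 2.}
Assume that $B\cH\ne\{0\}$. By Step 1 there is exactly one $\beta>0$ with $E_\beta\cH\ne\{0\}$; otherwise a linear combination of two vectors would contradict that step. So $B=\beta E_\beta$ on $\cH$.

Let $x\in\cH$ be a unit eigenvector of the compression of $E_\beta$ to $\cH$, with eigenvalue $c^2$, where $0<c\le1$. Then $y=E_\beta x/c$ is a unit vector of the form $cx+q$ with $q\perp\cH$. The positive operator $B_1=B-\beta yy^*$ annihilates $x$ and $y$, hence also $q$.

Choose an orthonormal sequence $(z_n)$ with $z_n$ orthogonal to the first $n$ eigenvectors of $Y_n$. Then $\hat z\perp\cH$ and $B\hat z=0$. Apply Claim \ref{cl:var} to
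\[
\widetilde Y_n=Y_n-\beta^{(n)}y^{(n)}y^{(n)*}+\beta^{(n)}z_nz_n^* .
\]
Here $\widetilde B=B_1+\beta\hat z\hat z^*$, so $\Gamma(X)=-D(\beta yy^*,B_1+X)$ for $X$ acting on $\cH$. In particular,
\[
\Gamma(sxx^*)=-\delta(s,\beta,c^2).
\]

To compute $\lim_m\Gamma(Y_m)$, work in the ultrapower of $\hH$. It contains two copies of $\hH$: the constant sequences, and the sequences with terms in $\cH$. They meet in $\cH$, and their parts orthogonal to $\cH$ are orthogonal to each other. The ultraproduct of $(Y_m)$ is the copy $B_1'+\beta y'y'^*$ of $B$ on the second space, where $y'=cx+q'$. Both $B_1$ and $B_1'$ annihilate $y$ and $y'$, and $\ip y{y'}=c^2$. Hence $\lim_m\Gamma(Y_m)=-\delta(\beta,\beta,c^4)$, and \eqref{var} becomes
\[
\delta(s,\beta,c^2)\le\delta(\beta,\beta,c^4)\qquad(0<s\le1).
\]
By Lemma \ref{lem:D}(iii), the choice $s=\beta$ forces $c=1$, and then $s=1$ forces $\beta=1$. Since $\tr B\le1$, we conclude that $B=xx^*$.
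\end{proof}

Given a pure state $Q$, Claim \ref{cl:dense} lets us choose $A_m\in[C]$ with
\[
\|A_m-\phi^{-1}(C_m'^{\,Q})\|\to0,\qquad\|\phi(A_m)-C_m'^{\,Q}\|\to0 .
\]
Then $\widehat A=V_Q$ and $\phi(A_m)\to Q$. We call such a sequence \emph{adapted to $Q$}.

\begin{claim}\label{cl:dual}
For pure states $P,Q$, and for $A\in[C]$ and $X\in[C']$,
\begin{gather}
D(A,V_Q)=D(Q,\phi(A)),\qquad D(X,W_P)=D(P,\phi^{-1}(X)),\label{dual}\\
D(P,V_Q)=D(Q,W_P).\label{dual2}
\end{gather}
\end{claim}

\begin{proof}
Apply \eqref{cross} with $A'=N_n$, $X=C_m'^{\,Q}$, $X'=N_m'$, and take the limit in $m$:
\[
\Delta_{V_Q}(A,N_n)-\Delta_{V_0}(A,N_n)=D(Q,\phi(A))-D(Q,\phi(N_n)).
\]
By Claim \ref{cl:dich} for $\phi^{-1}$, the number $D(A,V_0)$ is finite. So \eqref{tail} gives
\begin{equation}\label{pre}
D(A,V_Q)-D(A,V_0)=D(Q,\phi(A))-D(Q,W_0).
\end{equation}

Suppose that $W_0=R$ is a pure state on $\cH$. Using $R$ in place of $Q$ in \eqref{pre}, we get
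\[
D(A,V_0)\ge\theta(1,1)-D(R,\phi(A))\qquad(A\in[C]).
\]
Choose a pure state $Q$ with $QR=0$ and a sequence $(A_m)$ adapted to $Q$. Then $\lim D(A_m,V_0)\ge\theta(1,1)>0$. By Claim \ref{cl:dich}, $V_0$ must be a pure state on $\cH$, and so $D(V_Q,V_0)\ge\theta(1,1)$. Lemma \ref{lem:D}(iv) now forces $V_Q=V_0$. Then \eqref{pre} says that $D(Q,\phi(A))=0$ for all $A\in[C]$, which contradicts $\phi(A_m)\to Q$.

Therefore $W_0\cH=\{0\}$, and by symmetry $V_0\cH=\{0\}$. This reduces \eqref{pre} to the first identity in \eqref{dual}, and the second follows by symmetry. The first identity also gives
\[
\Delta_{V_Q}(C_n^P,N_n)=D(Q,\phi(C_n^P))-D(Q,\phi(N_n)).
\]
The limit of this equation is \eqref{dual2}.
\end{proof}

\begin{claim}\label{cl:pure}
There is a bijection $\xi$ of the pure states on $\cH$ such that $W_P=\xi(P)$ and $V_Q=\xi^{-1}(Q)$.
\end{claim}

\begin{proof}
Let $V_Q^\circ$ and $W_P^\circ$ be the compressions of $V_Q$ and $W_P$ to $\cH$. They are nonzero, by \eqref{dual} and Claim \ref{cl:dense}. By \eqref{dual2} and Lemma \ref{lem:D}(i),
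\begin{equation}\label{orth}
PV_Q^\circ=0\iff QW_P^\circ=0 .
\end{equation}

Suppose that $QQ'=0$, and let $(A_m)$ be adapted to $Q'$. Then $D(A_m,V_Q)=D(Q,\phi(A_m))\to0$. By Lemmas \ref{lem:cont}(ii) and \ref{lem:D}(i), $\|A_mV_Q\|\to0$, and hence $\tr A_mV_Q^\circ\to0$. Since $A_m\to V_{Q'}^\circ$ in the weak operator topology, we obtain $V_{Q'}^\circ V_Q^\circ=0$.

Now let $P$ be a pure state below the support of $V_Q^\circ$. For every $Q'$ orthogonal to $Q$ we have $PV_{Q'}^\circ=0$, so $Q'W_P^\circ=0$ by \eqref{orth}. Thus $W_P^\circ$ is a positive multiple of $Q$. The same argument for $\phi^{-1}$ shows that $V_Q^\circ$ is a positive multiple of $P$. Hence all these compressions have rank one, and their supports define mutually inverse bijections $\xi(P)=\operatorname{supp}W_P^\circ$ and $\xi^{-1}(Q)=\operatorname{supp}V_Q^\circ$.

Fix $P$, and let $Q_n$ be arbitrary pure states orthogonal to $\xi(P)$. Put $K_n=V_{Q_n}$. Then $PK_n=0$ by \eqref{orth}. Let $L_n$ be the compression of $K_n$ to $\hH\ominus\cH$. Since $K_n$ is positive and its compression to $\cH$ has rank one, $\rank(K_n-L_n)\le2$. By \eqref{dual},
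\[
D(Q_n,\phi(C_n^P))=D(C_n^P,K_n)=\Delta_{C_n^P}(K_n,L_n)\longrightarrow\Delta_P(\widehat K,\widehat L)=0 .
\]
So $\widehat QW_P=0$. Every rank-one projection on $\hH$ orthogonal to $\xi(P)$ is of the form $\widehat Q$. Therefore $W_P=\beta\xi(P)$ with $0<\beta\le1$.

By \eqref{dual} and Lemma \ref{lem:D}(iv), $D(P,\phi^{-1}(X))\le\theta(\beta,1)$ for all $X\in[C']$. As $\phi^{-1}([C'])$ is dense, $\theta(1,1)\le\theta(\beta,1)$, and so $\beta=1$. The assertion for $V_Q$ follows by symmetry.
\end{proof}

We can now finish the proof. By \eqref{dual2} and Lemma \ref{lem:D}(iii), $\xi$ preserves transition probabilities. By Wigner's theorem it is the restriction of a conjugation $\Phi_C$. For $A\in[C]$ and every pure $Q$, \eqref{dual} reads
\[
D(Q,\phi(A))=D(\Phi_C^{-1}(Q),A)=D(Q,\Phi_C(A)).
\]
Thus $\phi=\Phi_C$ on $[C]$, by Lemma \ref{lem:D}(v). Claim \ref{cl:dense} extends this equality to all $A$ with $J(A,C)<\infty$.

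The state $C$ was arbitrary. If $J(A,C)<\infty$, then $\Phi_A$ and $\Phi_C$ both agree with $\phi$ on the dense set $[A]$, so they are equal. Hence $\Phi_C$ depends only on the component of $C$, which proves (iii). \qed

\subsection{The proof of Theorem \ref{thm:crit}}
By Theorem \ref{thm:all}, (iii) implies (i) and (ii). All pure states lie in one component $\mathcal C$, which is invariant under conjugations. Suppose that some state $A$ lies outside $\mathcal C$, and choose a unitary $U$ that does not commute with $A$. Define $\phi(X)=UXU^*$ for $X\in\mathcal C$ and $\phi(X)=X$ otherwise. By Theorem \ref{thm:all}, this bijection preserves $H$ and $J$. It is not a conjugation, because a conjugation is determined by its action on pure states and $UAU^*\ne A$. So (i), (ii) and (iii) are equivalent.

Assume (iv), say $c_m(x)\le\kappa x$, and let $A=\sum_ka_ku_ku_k^*$ be a state. For $k\ge2$ choose an optimal chain $(x_{k,i})_{i=0}^m$ from $0$ to $a_k$, and put $x_{1,i}=1-\sum_{k\ge2}x_{k,i}$. The states $A_i=\sum_kx_{k,i}u_ku_k^*$ lead from a pure state to $A$, and
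\[
\sum_{i=1}^mJ(A_{i-1},A_i)\le\kappa+m\max_{[0,1]^2}j<\infty .
\]
Thus (iii) holds.

Conversely, suppose that (iv) fails. Each $c_m$ is bounded on $[0,1]$, so we can choose $0<y_m\le2^{-m-2}$ with $c_m(y_m)\ge4^my_m$. Choose integers $r_m$ with $2^{-m-2}\le r_my_m\le2^{-m-1}$. Let $A$ be a state with $r_m$ eigenvalues equal to $y_m$ for each $m\ge1$, and one further eigenvalue, necessarily at least $1/2$, that makes the trace one.

Ky Fan's inequality and Lemma \ref{lem:J} give $J(X,Y)\ge\sum_kj(\lambda_k(X),\lambda_k(Y))$. Moreover,
\begin{equation}\label{scalar}
j(a,b)=\frac12\int_a^b\min(t-a,b-t)\,d\nu(t)\qquad(a\le b).
\end{equation}
So replacing each point $x_i$ of a scalar chain by $\min(x_i,x)$ does not increase its cost. Also, $c_m$ is nonincreasing in $m$. Hence any chain of states $A_0,\dots,A_l=A$ with $A_0$ pure satisfies
\[
\sum_{i=1}^lJ(A_{i-1},A_i)\ge\sum_{k\ge2}c_l(\lambda_k(A))\ge\sum_{m\ge l}r_mc_m(y_m)\ge\sum_{m\ge l}2^{m-2}=\infty .
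\]
Thus $A\notin\mathcal C$, and (iii) fails. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{scalar}, $c_1(x)\le\frac12\int_0^xtf''(t)\,dt$. This is $O(x)$ if $tf''(t)$ is bounded near $0$.

In a chain of $m$ steps from $0$ to $x$, one of the $m$ intervals $(2^{-i}x,2^{1-i}x)$, $1\le i\le m$, contains no point of the chain. It is therefore crossed in a single step, and \eqref{scalar} gives
\[
c_m(x)\ge2^{-m-4}\,x\inf_{0<t\le x}tf''(t).
\]
So (iv) fails if $tf''(t)\to\infty$ as $t\to0$.

For a strictly convex member of the Matrix Entropy Class, the defining condition in dimension one says that $1/f''$ is positive and concave. Hence $xf''(x)\le f''(1)$ on $(0,1]$. Finally, $xf_q''(x)=qx^{q-1}$.
\end{proof}

\end{document}
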